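\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On minuscule Weyl group elements and a duality for the numbers game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How negative can an amplitude become within $n$ moves of Mozes's numbers
game? We show that the answer can be read off from $n$ moves of Kostant's
game on roots. This gives a short proof of the theorem of Gashi and Schedler
on dominance and minuscule elements in general Coxeter groups. We also
shorten their proofs for extended Dynkin graphs, and for integral coweights
on Dynkin graphs.
\end{abstract}

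\maketitle

\section{Introduction}

Gashi's proof \cite{G} of the Kottwitz--Rapoport conjecture, a converse to
Mazur's inequality, requires one to move a coweight into the dominant chamber
by reflections that each add a single simple coroot. Gashi and Schedler
\cite{GS} determined when this can be done, for Weyl groups and then for all
Coxeter groups. The purpose of this note is to simplify their proof.

Let $\Gamma$ be a simply-laced Dynkin or extended Dynkin graph, with Weyl
group $W$, simple roots $\alpha_i$ and positive real roots $\Delta_+$. In the
extended case, let $\delta$ be the smallest positive imaginary root. For a
real coweight $\lambda$, call $w\in W$ \emph{$\lambda$-minuscule} if it has a
reduced expression whose letters $s_i$, applied in turn to $\lambda$, each add
a multiple $\xi\alpha_i^\vee$ with $0<\xi\le1$. For integral $\lambda$ this is
Peterson's notion.

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{GS}}]\label{weyl}
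A nonzero real coweight $\lambda$ is made dominant by some $\lambda$-minuscule
element if and only if
\begin{equation}\label{star}
\beta\cdot\lambda\ge-1\quad\text{for all }\beta\in\Delta_+
\end{equation}
and, in the extended case, $\delta\cdot\lambda\ne0$.
\end{thm}

The main theorem of \cite{GS} treats general Coxeter groups in the language of
the numbers game \cite{M}. It shows that \eqref{star} fails exactly when the
game can produce an amplitude below $-1$, and it expresses the number of moves
needed in terms of the depth of roots. We give the full statement as Theorem
\ref{general}. It comprises \cite[Theorems 5.3 and 5.7, Corollary
5.5]{GS}.\footnote{Numbering and comments refer to the arXiv version of
\cite{GS}.}

Our proof compares the numbers game with Kostant's game, whose moves are the
simple reflections that increase a root. A move in either game that lowers the
pairing $\beta\cdot\lambda$ is also legal in the other game, where it has the
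same effect on the pairing. This is the whole proof of the following
statement, which needs neither a cutoff nor a Coxeter group.

\begin{thm}\label{duality}
Let $C$ be any real square matrix with diagonal entries $2$. Let $R_n$ be the
set of vectors obtainable from the simple roots in at most $n$ moves of
Kostant's game. The least amplitude obtainable from a configuration $v$ in at
most $n$ moves of the numbers game is
\[
\min_{\beta\in R_n}\beta\cdot v .
\]
\end{thm}

The two formulas for the number of moves in \cite{GS} are proved there by
following the set of roots that violate \eqref{star} through the game. Here
both are instances of Theorem \ref{duality}, and Coxeter theory is needed only
to identify $R_n$. The same theorem gives a direct proof of the integral
criterion, with no induction over graphs.

\begin{thm}[{\cite[Theorem 1.4]{GS}}]\label{integral}
Let $\Gamma$ be a simply-laced Dynkin graph. An integral coweight $\lambda$ is
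made dominant by some $\lambda$-minuscule element if and only if
\begin{itemize}
\item[(i)] $\alpha_i\cdot\lambda\ge-1$ for all $i$, and
\item[(ii)] no restriction of $\lambda$ to a connected subgraph is a negative
coroot of that subgraph.
\end{itemize}
\end{thm}

\begin{rem}
For Dynkin graphs alone, the proof of Theorem \ref{weyl} in \cite{GS} is
already a count of a few lines, and we keep that count (Lemma \ref{count}).
For extended Dynkin graphs, we dispense with their induction on height and
with Eriksson's results on termination and looping. We use no result of
\cite{GS}. We do not revisit the further consequences drawn there, such as the
list of integral losing and looping configurations on extended Dynkin graphs.
For later work on the game with a cutoff, see \cite{GS2}; for looping, see
\cite{GSS}.
\end{rem}

Section \ref{games} describes the games and proves Theorem \ref{duality}.
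Sections \ref{dynkin} and \ref{ints} prove Theorems \ref{weyl} and
\ref{integral}. Section \ref{cox} treats general Coxeter groups, and can be
read directly after \S\ref{games}.

\section{The numbers game and its dual}\label{games}

\subsection{The two games}
Let $I$ be a finite set and $C=(c_{ij})_{i,j\in I}$ a real matrix with
$c_{ii}=2$. The \emph{simple roots} $\alpha_i$ are the standard basis vectors
of $\R^I$. Define linear involutions $s_i$ and $f_i$ of $\R^I$ by
\[
s_i\beta=\beta-(C\beta)_i\,\alpha_i,\qquad (f_iv)_j=v_j-c_{ij}v_i .
\]
Expanding the dot products gives
\begin{equation}\label{key}
s_i\beta\cdot v\;=\;\beta\cdot v-(C\beta)_i\,v_i\;=\;\beta\cdot f_iv .
\end{equation}
In particular, $s_i\beta\cdot f_iv=\beta\cdot v$.

The \emph{numbers game} \cite{M,E} is played on \emph{configurations}
$v\in\R^I$, whose entries are called \emph{amplitudes}. If $v_i<0$, one may
\emph{fire} $i$, replacing $v$ by $f_iv$. The game terminates when the
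configuration is \emph{dominant}, that is, has no negative amplitude.

\emph{Kostant's game} (see, e.g., \cite[\S3]{CC}) is played on vectors
$\beta\in\R^I$. If $(C\beta)_i<0$, one may \emph{raise} $\beta$ at $i$,
replacing it by $s_i\beta$. The identity \eqref{key} is classical; it also
relates the numbers game to Wildberger's mutation game \cite{W}, in which
every $s_i$ may be applied. What we exploit is its compatibility with the two
sign rules.

\begin{proof}[Proof of Theorem \ref{duality}]
For finite nonempty sets $A,B\subset\R^I$, put
$[A,B]=\min\{\beta\cdot u:\beta\in A,\ u\in B\}$. Let $KA$ be the set of
vectors obtainable from $A$ by at most one raising, and $NB$ the set of
configurations obtainable from $B$ by at most one firing. By \eqref{key},
raising $\beta$ at $i$, or firing $i$ in $u$, lowers $\beta\cdot u$ only if
$(C\beta)_i$ and $u_i$ are both negative. In that case both moves are legal,
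and they give the same value. Hence
\[
[KA,B]=[A,NB].
\]
Applying this $n$ times gives $[K^nR_0,\{v\}]=[R_0,N^n\{v\}]$, where $R_0$ is
the set of simple roots. This is the assertion.
\end{proof}

\subsection{The cutoff}
A configuration is \emph{forbidden} if it has an amplitude below $-1$. In the
\emph{cutoff game} of \cite{G,GS}, one plays the numbers game but stops at a
forbidden configuration, and has then \emph{lost}. On reaching a dominant
configuration one has \emph{won}. We say that $v$ is \emph{winning} if some
cutoff game from $v$ is won, \emph{losing} if all are lost, and \emph{looping}
if all go on forever within a finite set of configurations.

Let $W$ be the group generated by the $s_i$. The \emph{roots} are the elements
of $\Delta=\bigcup_iW\alpha_i$, and $\Delta_+$ is the set of roots with
nonnegative entries. In the cases of interest,
\begin{equation}\label{perm}
s_i\text{ permutes }\Delta_+\setminus\{\alpha_i\}\quad\text{for every }i\in I.
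\end{equation}
The next lemma is the usual count of inversions, as used in \cite[\S3]{GS}.
Part (c) goes back to Mozes and Eriksson \cite{M,E}.

\begin{lemma}\label{count}
Assume \eqref{perm}.
\begin{itemize}
\item[(a)] If $-1\le v_i<0$, then $v$ satisfies \eqref{star} if and only if
$f_iv$ does. A cutoff game from $v$ that ends is won if $v$ satisfies
\eqref{star}, and lost otherwise.
\item[(b)] A cutoff game from $v$ has at most
$\#\{\beta\in\Delta_+:-1\le\beta\cdot v<0\}$ moves.
\item[(c)] If one numbers game from $v$ terminates after $t$ moves, then all
do, and no product of fewer than $t$ of the $f_i$ makes $v$ dominant.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{key} and \eqref{perm}, applying $f_i$ changes the family
$(\beta\cdot v)_{\beta\in\Delta_+}$, up to order, only by negating the member
$v_i$. This gives (b). It also gives (a), since dominant configurations
satisfy \eqref{star} and forbidden ones do not. For (c), the number of
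negative members vanishes exactly when $v$ is dominant, drops by one at each
firing, and drops by at most one under any $f_i$.
\end{proof}

We identify a coweight $\lambda$ with the configuration
$(\alpha_i\cdot\lambda)_{i\in I}$. The $i$th simple reflection then acts as
$f_i$, and adds $-\lambda_i\alpha_i^\vee$. Given \eqref{perm}, \emph{$\lambda$
is winning if and only if some $\lambda$-minuscule element makes it dominant.}
Indeed, a won game spells a reduced expression, by (c). Conversely, a
minuscule expression that makes $\lambda$ dominant passes through no forbidden
configuration, by (a).

\section{Dynkin and extended Dynkin graphs}\label{dynkin}

Let $C$ be the Cartan matrix of a simply-laced Dynkin or extended Dynkin
graph. We use the following textbook facts \cite[Chapters 3--6]{K}. Property
\eqref{perm} holds, and every root $\beta$ is integral with
$\beta\cdot C\beta=2$. A Dynkin graph has finitely many roots. For an extended
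Dynkin graph, $\delta$ has positive entries, $C\delta=0$, the set $\Delta$ is
finite modulo $\Z\delta$, and every proper full subgraph is a disjoint union
of Dynkin graphs.

\begin{thm}[{\cite[Theorem 3.1]{GS}}]\label{tri}
Let $v\ne0$. If $v$ violates \eqref{star}, it is losing. If $v$ satisfies
\eqref{star}, it is winning, unless the graph is extended and
$\delta\cdot v=0$, in which case it is looping.
\end{thm}

By the end of \S\ref{games}, this contains Theorem \ref{weyl}.

\begin{proof}
If the graph is Dynkin, or if $\delta\cdot v\neq0$, only finitely many roots
have $\beta\cdot v\in[-1,0)$. Parts (a) and (b) of Lemma \ref{count} then give
the result.

Let $\delta\cdot v=0$. Every configuration reached from $v$ is nonzero and
orthogonal to $\delta$, so it is not dominant. Its amplitudes lie in the
finite set $\Delta\cdot v$. If \eqref{star} holds, $v$ is therefore looping.

Suppose instead that \eqref{star} fails and that some cutoff game is infinite.
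Choose $\beta\in\Delta_+$ minimizing $\beta\cdot v$, and at each move replace
$(\beta,v)$ by $(s_i\beta,f_iv)$. Since $\beta\cdot v<-1\le v_i$, we have
$\beta\ne\alpha_i$, so by \eqref{perm} the root remains positive and
minimizing. Minimality gives $s_i\beta\cdot v\ge\beta\cdot v$, which by
\eqref{key} means $(C\beta)_i\ge0$. Thus the entries of $\beta$, which are
nonnegative integers, never increase, and $\beta$ is eventually constant. From
then on, only vertices with $(C\beta)_i=0$ are fired. As $C\beta\ne0$, we
obtain an infinite cutoff game on a union of Dynkin graphs, contradicting
Lemma \ref{count}(b). So every cutoff game ends, and is lost.
\end{proof}

\section{Integral configurations}\label{ints}

Let $C$ be the Cartan matrix of a simply-laced Dynkin graph. The coroot of
$\beta$ is the configuration $C\beta$.

\begin{proof}[Proof of Theorem \ref{integral}]
If $\lambda$ restricts on a subgraph to minus the coroot of a positive root
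$\beta$ of that subgraph, then $\beta\cdot\lambda=-2$. So (i) and (ii) both
follow from \eqref{star}, and are necessary.

Conversely, suppose that $\lambda$ satisfies (i) and is not winning. By
Theorem \ref{tri} it is losing. Take a shortest lost game
$\lambda=v^0,\dots,v^n$, with fired vertices $i_1,\dots,i_n$. Each fired
amplitude is $-1$, so $v^t=v^{t-1}+C\alpha_{i_t}$, and $v^n_j=-2$ for some
$j$. Put $\beta^n=\alpha_j$ and $\beta^{t-1}=s_{i_t}\beta^t$, so that
$\beta^t\cdot v^t=-2$ for all $t$.

Suppose that $t\geq 1$ and $\beta^t\in R_{n-t}$, as is the case for $t=n$.
Theorem \ref{duality} and the minimality of $n$ give
$\beta^t\cdot v^{t-1}\ge-1$, so $(C\beta^t)_{i_t}\le-1$ by \eqref{key}.
Equality holds, because the Cartan pairing of two positive roots is at least
$-1$. Hence $\beta^{t-1}=\beta^t+\alpha_{i_t}\in R_{n-t+1}$. By descending
induction, this holds for all $t\ge1$.

It follows that $z=v^t+C\beta^t$ does not depend on $t$. We have
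$z_{i_t}=1-1=0$ and $z_j=-2+2=0$. So $\lambda=-C\beta^0$ on
$\{i_1,\dots,i_n,j\}$, which is the connected support of the root $\beta^0$.
Thus (ii) fails.
\end{proof}

\section{Arbitrary Coxeter groups}\label{cox}

Let $W$ be a Coxeter group with Coxeter matrix $(n_{ij})_{i,j\in I}$ and
length function $\ell$. For $i\ne j$, assume that $c_{ij}=c_{ji}=0$ if
$n_{ij}=2$, and that both entries are negative otherwise. Assume also that
$c_{ij}c_{ji}=4\cos^2(\pi/n_{ij})$ if $n_{ij}$ is finite, and
$c_{ij}c_{ji}\ge4$ if not. We quote one standard result
\cite[\S4.2, Proposition 4.2.5]{BB}: the $s_i$ define an action of $W$, and
\begin{equation}\label{tits}
w\alpha_i\in\Delta_+\ \text{ if }\ \ell(ws_i)>\ell(w),\qquad
w\alpha_i\in-\Delta_+\ \text{ if }\ \ell(ws_i)<\ell(w).
\end{equation}
In particular, the action is faithful, and every root is positive or negative.

The \emph{depth} $\dep(\beta)$ of a root is the least $\ell(w)$ for which
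$w\beta$ is negative. Put $R=\bigcup_nR_n\subseteq\Delta_+$. In the partial
order used in \cite{GS}, $R$ is the set of roots greater than or equal to a
simple root. Let $m(v)$ be the least number of firings that take $v$ to a
forbidden configuration. Throughout, $\min\emptyset=\infty$.

\begin{thm}[Gashi--Schedler]\label{general}
For every configuration $v$,
\begin{equation}\label{formula}
m(v)=\min\{\dep(\beta)-1:\beta\in R,\ \beta\cdot v<-1\},
\end{equation}
and $m(f_iv)\ge m(v)-1$ whenever $v_i<0$. If $c_{ij}=c_{ji}$ for all odd
$n_{ij}$, then moreover:
\begin{itemize}
\item[(i)] $R=\Delta_+$. In particular, $v$ can reach a forbidden
configuration if and only if it violates \eqref{star}.
\item[(ii)] If $-1\le v_i<0$, then $m(f_iv)\in\{m(v),m(v)-1\}$.
\item[(iii)] $v$ is winning if and only if it satisfies \eqref{star} and the
numbers game from $v$ terminates; every cutoff game from $v$ is then won. If
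the numbers game terminates and \eqref{star} fails, then $v$ is losing.
\end{itemize}
\end{thm}

\begin{rem}
The bound $v_i\ge-1$ in (ii) is implicit in \cite{GS}, where the proof assumes
that $v$ is not forbidden. A single vertex with amplitude $-2$ shows that it
is needed.
\end{rem}

\begin{rem}
For general $C$, the proof of \eqref{formula} in \cite{GS} rests on the
inclusion $Y_{f_iv}\subseteq s_iY_v$, where
$Y_v=\{\beta\in R:\beta\cdot v<-1\}$. This inclusion can fail. Take
$I=\{1,2\}$, $c_{12}=-2$, $c_{21}=-\frac12$ and $v=(-\frac34,-\frac12)$. Then
$\beta=2\alpha_1+\alpha_2$ lies in $Y_{f_2v}$, but $s_2\beta=2\alpha_1$ is not
in $R$. The proof below avoids the difficulty, since it derives
\eqref{formula} from Theorem \ref{duality}, in which roots are only raised.
\end{rem}

\subsection{Proof of Theorem \ref{general}}
We need two known facts about roots, neither of which involves configurations.
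The first is the depth lemma of Brink and Howlett (\cite{BH}; see
\cite[Lemma 4.6.2]{BB}). The second follows from a theorem of Donnelly
\cite[Theorem 3.2]{D}. So that nothing beyond \eqref{tits} is assumed, we
prove both in \S\ref{rootproof}, following those sources.

\begin{lemma}\label{roots}
\begin{itemize}
\item[(a)] Raising a positive root increases its depth by exactly one.
\item[(b)] If $c_{ij}=c_{ji}$ for all odd $n_{ij}$, then the only positive
root proportional to $\alpha_j$ is $\alpha_j$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{roots}(a), $R_n=\{\beta\in R:\dep(\beta)\le n+1\}$. So
\eqref{formula} follows from Theorem \ref{duality}. The inequality
$m(v)\le m(f_iv)+1$ is clear from the definition of $m$.

Now assume that $c_{ij}=c_{ji}$ for all odd $n_{ij}$. Since $s_i$ changes only
the $i$th entry, Lemma \ref{roots}(b) gives \eqref{perm}, and (iii) follows
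from Lemma \ref{count}.

For (i), induct on the depth of $\beta\in\Delta_+$. A root of depth one is
simple, by \eqref{perm}. Otherwise some $s_i\beta$ is positive and of smaller
depth. One of $\beta$ and $s_i\beta$ is obtained by raising the other, and by
Lemma \ref{roots}(a) it is $\beta$. So $\beta\in R$.

For (ii), we must show that $m(f_iv)\le m(v)$ when $m(v)$ is finite; here we
argue as in \cite{GS}. Let $\beta$ attain the minimum in \eqref{formula}. Then
$\beta\ne\alpha_i$. If $(C\beta)_i\le0$, then
$\beta\cdot f_iv\le\beta\cdot v$ by \eqref{key}. Otherwise $s_i\beta$ is a
positive root of smaller depth, and $s_i\beta\cdot f_iv=\beta\cdot v$. In both
cases, \eqref{formula} and (i) give the inequality.
\end{proof}

\subsection{Proof of Lemma \ref{roots}}\label{rootproof}
(a) Let $\beta$ be obtained by raising $\gamma\in\Delta_+$ at $i$, so that
$\gamma=s_i\beta=\beta-a\alpha_i$ with $a>0$. The two depths differ by at most
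one, so it suffices to show that $\dep(\gamma)<\dep(\beta)$. Take a shortest
product of simple reflections that makes $\beta$ negative, and omit the
reflection $s_j$ applied last. This gives $u\in W$ with
$\ell(u)=\dep(\beta)-1$ and $u\beta=c\alpha_j$, where $c>0$.

If $\ell(us_i)<\ell(u)$, then $s_jus_i$ has length at most $\ell(u)$ and sends
$\gamma$ to $-c\alpha_j$. Otherwise $u\alpha_i$ is positive, by \eqref{tits}.
Since $\beta$ and $s_i\beta$ are both positive, $\beta$ is not proportional to
$\alpha_i$, so $u\alpha_i$ is not proportional to $\alpha_j$. Hence the root
$u\gamma=c\alpha_j-a\,u\alpha_i$ has a negative entry, and is negative. In
both cases $\dep(\gamma)\le\ell(u)$.

(b) Let $w\alpha_i=c\alpha_j$ with $c>0$. We prove that $c=1$ by induction on
$\ell(w)$, the case $w=1$ being clear. Choose $k$ with $\ell(ws_k)<\ell(w)$;
by \eqref{tits}, $k\ne i$. Write $w=w'u$, where $u\in D=\langle
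s_i,s_k\rangle$ and $w'$ is shortest in $wD$. Then $\ell(w')<\ell(w)$, and
$w'\alpha_i$ and $w'\alpha_k$ are linearly independent positive roots. The
root $u\alpha_i$ has the form $x\alpha_i+y\alpha_k$ with $xy\ge0$, and
\[
x\,w'\alpha_i+y\,w'\alpha_k=c\alpha_j .
\]
This forces one of $x,y$ to be zero and the other to be positive. If the
positive one equals $1$, the induction hypothesis for $w'$ gives $c=1$.

Choose $r>0$ with $r^2c_{ik}=c_{ki}$; if $n_{ik}$ is odd, then $r=1$. On the
plane with basis $\alpha_i,r\alpha_k$, the maps $s_i$ and $s_k$ are the
orthogonal reflections in the basis vectors, for the symmetric form with
diagonal entries $2$ and off-diagonal entries $rc_{ik}$. Since $u$ preserves
this form, $u\alpha_i$ is $\alpha_i$ or $r\alpha_k$. In the second case
$us_iu^{-1}=s_k$ on the plane. The dihedral group of order $2n_{ik}$ acts
faithfully there, by \eqref{tits} in rank two, and its two generators are
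conjugate only if $n_{ik}$ is odd. So $r=1$ in that case, as required.\qed

\end{document}
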